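# Ahlfors regular sets with nearly optimal tube occupancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a compact Ahlfors 1-regular set in the plane whose length inside every tube of width $w$ is at most $w(\log 1/w)^{1+o(1)}$. The exponent 1 of the logarithm is optimal. In every dimension $d\ge 2$ we obtain Ahlfors $(d-1)$-regular sets with the bound $Cw^{d-1}(\log 1/w)^2$, and we show that this is the exact order for uniform dyadic random Cantor sets.

## 1. Introduction

A *tube* $T\subset\mathbb R^d$ of width $w(T)=w$ is the $w/2$-neighbourhood of a line. We call a compact set $E\subset \mathbb R^d$ of positive diameter *regular* if it is Ahlfors $(d-1)$-regular, that is, $\mathcal H^{d-1}(E\cap B(x,r))\asymp r^{d-1}$ for $x\in E$ and $0<r<\operatorname{diam}E$. Put
$$
M_E(w)=\sup_{w(T)=w}\frac{\mathcal H^{d-1}(E\cap T)}{w^{d-1}},\qquad L=\log\frac1w .
$$
By Carbery, Soria and Vargas [CSV], $M_E$ is unbounded whenever $0<\mathcal H^{d-1}(E)<\infty$. Following Carbery [Ca] and Orponen [O], one asks how slowly it can grow as $w\to0$.

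### Previous results

* Chen [Ch, Theorem 1.1] answered a question of Orponen by showing that certain random Cantor sets are regular and satisfy $M_E(w)=O_\eta(w^{-\eta})$ for every $\eta>0$.
* The method of Shmerkin and Suomala gives more. The recursion in [SS1, Section 3], run with the gauge $h(t)=t^{d-1}$, yields regular sets with $M_E(w)=O(L^3)$, although this is not stated there. The analogous cubic bound for planar fractal percolation appears in [SS2]. We know of no better upper bound for regular sets.
* Every regular set satisfies $M_E(w)\gtrsim L$ for small $w$. This is a standard energy argument, given in discrete planar form by Demeter and Zhang [DZ, Section 5]. We recall it in Section 6.

So the optimal exponent of $L$ was known to lie between 1 and 3.

### New results

**Theorem 1.** *Let $(\gamma_n)_{n\ge0}$ be positive and nonincreasing, with $\sum\gamma_n\le1$. There is a regular set $E\subset\mathbb R^2$ such that*
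$$
M_E(w)\le C\,\frac{(\log n)^2}{\gamma_n}\qquad\text{for all } n\ge2 \text{ and } w\ge 2^{-n}.
$$
*The constant $C$ and the regularity constants of $E$ are absolute.*

**Corollary 2.**

(a) *There is a regular set $E\subset\mathbb R^2$ such that, for every $\eta>0$ and every tube $T$ of small width $w$,*
$$
\mathcal H^1(E\cap T)\le C_\eta\, w\,\log\tfrac1w\,\big(\log\log\tfrac1w\big)^{3+\eta}.
$$
*Hence the infimum of the exponents $\beta$ for which some planar regular set has $M_E(w)=O(L^\beta)$ equals $1$.*

(b) *For every $N\ge16$ there is a regular set $E\subset\mathbb R^2$, with absolute regularity constants, such that $M_E(w)\le C\log N(\log\log N)^2$ for all $w\ge1/N$.*

In (b), the grid squares of side $1/N$ that meet $E$ form an Ahlfors regular family of $\asymp N$ squares, and every line meets $O(\log N(\log\log N)^2)$ of them. So the Demeter–Zhang lower bound $\log N$ is sharp up to a factor $(\log\log N)^2$.

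The second theorem concerns the sets used by Chen. Start with $[0,1]^d$. In each retained dyadic cube, independently, retain $2^{d-1}$ of its $2^d$ children, in such a way that each child has probability $1/2$ of being retained. Let $E$ be the limit set, which is always regular. We call the model *uniform* if all $2^{d-1}$-element sets of children are equally likely.

**Theorem 3.** *Let $d\ge2$. Almost surely $M_E(w)=O(L^2)$ as $w\to0$. In the uniform model, almost surely $M_E(w)\asymp L^2$.*

Theorem 3 improves the known bound in every dimension. It also shows that the uniform model cannot give Corollary 2(a).

We do not decide whether $M_E(w)=O(L)$ is attainable in the plane. For $d\ge3$ the optimal exponent remains undetermined in $[1,2]$.

### Method

We prove Theorem 1 with a Venetian blind construction (see [F] for the classical technique). All segments of generation $n$ have the same slope $c_n$, and $c_n$ increases slowly.

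Fix a line of slope $t$. While $c_n<t$, the line meets at most one segment. Shortly after $c_n$ passes $t$, the segments it meets form a pure birth process, confined to one small subtree. Its mean growth matches the growth of $c_n-t$, and so cancels in the projected density. The confinement allows us to use the Lovász local lemma in place of a global union bound.

The use of concentration along a finite set of test lines follows [PR, SS1]. Endpoint-preserving shears of a similar shape are used, for a different problem, by Bhowmick and Gottwald [BG].

In Sections 2–5, $C$ denotes absolute constants.

## 2. The construction

Put
$$
\varepsilon_m=\frac{\gamma_{\lfloor m/100\rfloor}+(m+1)^{-2}}{102},\qquad c_0=0,\qquad c_{m+1}=c_m+\varepsilon_m .
$$
Then $(\varepsilon_m)$ is nonincreasing, $c_m\le1$, and
$$
\varepsilon_m\ge\frac1{102(m+1)^2},\qquad \varepsilon_m\ge\frac{\gamma_n}{102}\quad\text{for } m\le100n. \tag{1}
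$$

Let $\mathcal T$ be the tree of finite words in $\{0,1,2\}$. We write $|v|$ for the generation of $v$. We write $u\succeq v$, and call $u$ a descendant of $v$, if $v$ is a prefix of $u$; equality is allowed. A *parameter choice* is a point
$$
\omega=(s_v)_{v\in\mathcal T}\in\Omega=[1/8,3/4]^{\mathcal T}.
$$

Given $\omega$, we define closed segments $S_v$ of slope $c_{|v|}$, starting from $S_\emptyset=[0,1]\times\{0\}$. Suppose that $|v|=n$ and that $S_v$ has left endpoint $(x_v,y_v)$ and horizontal length $h_v$. With $s=s_v$, let
$$
U_0=[0,s],\qquad U_1=[s,s+\tfrac18],\qquad U_2=[s+\tfrac18,1],
$$
and for $j=0,1,2$ set
$$
S_{vj}=\Big\{(x_v,y_v)+h_v\big(u,\;c_nu+\varepsilon_n(u-j/2)\big):u\in U_j\Big\}.
$$

We have $h_v/8\le h_{vj}\le 3h_v/4$, and each child lies within vertical distance $\varepsilon_nh_v$ of $S_v$. Summing a geometric series gives:
$$
\text{if } u\succeq v,\text{ then } S_u \text{ lies within vertical distance } 4\varepsilon_{|v|}h_v \text{ of } S_v. \tag{2}
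$$

The intervals $I_v=[x_v,x_v+h_v)$ with $|v|=n$ partition $[0,1)$. Let $F_n$ be the function whose graph over each such $I_v$ lies in $S_v$. By (2), $F_n$ converges uniformly to a function $F$, and
$$
|F-F_n|\le4(3/4)^n. \tag{3}
$$
Let $E$ be the closure of the graph of $F$. Let $\mu$ be the image of Lebesgue measure on $[0,1)$ under $x\mapsto(x,F(x))$.

**Lemma 4.** *For every $\omega$, the set $E$ is regular and $\mu\asymp\mathcal H^1|_E$, with absolute constants.*

*Proof.* Clearly $\mu(B(z,r))\le2r$. By (2), the graph of $F$ over $I_v$ has diameter less than $10h_v$. Given $z=(x,F(x))$ and $0<r<10$, take the first vertex $v$ with $x\in I_v$ and $10h_v\le r$. Then $\mu(B(z,r))\ge h_v\ge r/80$. Hence $\mu(B(z,r))\ge r/160$ for all $z\in E$. The comparison with $\mathcal H^1|_E$ follows from these two bounds by the standard density theorem [M, Theorem 6.9]. ∎

### Projections

Lines of slope $t$ are the fibres of $\pi_t(x,y)=y-tx$. Let $|v|=n$ and $t\ne c_n$, and put
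$$
\delta=\frac{\varepsilon_n}{c_n-t}.
$$
Normalise $\pi_t$ affinely so that the left and right endpoints of $S_v$ go to $0$ and $1$. If $\delta>-1$, the three children project onto
$$
\begin{aligned}
J_0&=[0,\ (1+\delta)s],\\
J_1&=[(1+\delta)s-\tfrac\delta2,\ (1+\delta)(s+\tfrac18)-\tfrac\delta2],\\
J_2&=[(1+\delta)(s+\tfrac18)-\delta,\ 1].
\end{aligned} \tag{4}
$$

**Lemma 5.** *Let $\ell$ be a line of slope $t>c_n$. Then $\ell$ meets at most one segment of generation $n$. All segments of generations $\ge n$ that meet $\ell$ descend from a single vertex of generation $\max(0,n-9)$.*

*Proof.* If $|v|=m<n$, the corresponding $\delta$ lies in $(-1,0)$. By (4), the $\pi_t$-images of the children of $S_v$ lie in $\pi_t(S_v)$ and are separated by gaps of length $\varepsilon_mh_v/2$. This proves the first claim.

Now take two segments of generations $\ge n$ whose last common ancestor $v$ has generation $m\le n-10$. The projections of their ancestors in generation $n$ are at distance at least $\varepsilon_mh_v/2$. By (2), each of the two segments projects to within distance
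$$
4\varepsilon_n(3/4)^{10}h_v<\varepsilon_mh_v/4
$$
of the projection of its ancestor. So $\ell$ cannot meet both. ∎

**Lemma 6.** *Let $\ell$ have slope $t\le c_k$, and let $|v|=n\ge k+2^7$. Then $0<\delta\le1/(n-k)$. If $\ell$ meets $S_v$, it meets one or two children of $S_v$. Otherwise it meets none.*

*Proof.* We have $c_n-t\ge c_n-c_k\ge(n-k)\varepsilon_n$. For $0<\delta\le2^{-7}$, formula (4) gives $J_0\cup J_1\cup J_2=[0,1]$ and $J_0\cap J_2=\emptyset$. ∎

## 3. The birth process

From now on the $s_v$ are independent and uniform on $[1/8,3/4]$, so each has density $8/5$. For integers $k\ge0$ and $i\ge7$, define
$$
n_i=k+2^i,\qquad \alpha_i=c_{n_i}-c_k,\qquad \rho_i=(1+72\cdot2^{-i})\frac{\alpha_{i+1}}{\alpha_i}.
$$
The dependence on $k$ is suppressed. Let $\lambda_0=\log(1+e^{-4})$.

**Lemma 7.** *Fix a line $\ell$ of slope $t\le c_k$ and a segment $S_v$ that meets $\ell$, with $n_i\le|v|\le n_{i+1}$. Choose the parameters $s_u$, $u\succeq v$, at random. Let $X$ be the number of descendants of $S_v$ in generation $n_{i+1}$ that meet $\ell$. Then*
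$$
\mathbb EX\le\rho_i,\qquad \mathbb Ee^{\lambda_0X}\le2 .
$$

*Proof.* Write $b=n_{i+1}$, $n=|v|$ and $\Delta=2^{-i}$. By Lemma 6, $\delta\le\Delta$ at every step involved. Let $p\in[0,1]$ be the *position* of $\ell$ in $S_v$, meaning the value of the normalised projection on $\ell$. The construction commutes with translations and dilations. So, with $t$ and $b$ fixed, the law of $X$ depends only on $n$ and $p$.

By (4), each of the conditions $p\in J_0\cap J_1$ and $p\in J_1\cap J_2$ confines $s$ to an interval of length at most $\delta/2$. Hence
$$
\mathbb P(\ell\text{ meets two children of }S_v)\le2\Delta. \tag{5}
$$

*The exponential moment.* Let $1+u_n=\sup_p\mathbb Ee^{\lambda_0X}$. Then $u_b=e^{-4}$. By (5) and the independence of the subtrees,
$$
u_n\le u_{n+1}\big(1+2\Delta(1+u_{n+1})\big).
$$
Since $b-n\le1/\Delta$, backward induction gives $u_n\le e^{-4}(1+4\Delta)^{b-n}\le1$.

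*The mean.* Let $g_n(p)=\mathbb EX$ and $g_n^*=\sup_pg_n(p)$. The descendants in generation $b$ project into $\pi_t(S_v)$, and the lengths of their projections sum to $(c_b-t)h_v$. Therefore
$$
\int_0^1g_n(p)\,dp=G_n:=\frac{c_b-t}{c_n-t}.
$$
Reflection in the midpoint of $S_v$ reverses the order of children and replaces each parameter $s$ by $7/8-s$. This preserves the law of the parameters. Thus $g_n(p)=g_n(1-p)$, and $\int_{1/2}^1g_n=G_n/2$.

We compare $g_n^*$ with $G_n$ by a Doeblin-type minorisation. Let $n<b$. By symmetry we may assume $p\le1/2$. For a Borel set $D\subset[0,1]$, let $\nu(D)$ be the expected number of children that $\ell$ meets at a position in $D$. Then
$$
g_n(p)=\int g_{n+1}\,d\nu,\qquad \nu([0,1])\le1+2\Delta .
$$
Put $x=p/(1+\delta)$. There are three cases.

1. Suppose $x<(1-4\delta)/8$. Then $\ell$ meets only child $0$, whatever $s$ is. So $g_n(p)\le g_{n+1}^*$.

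2. Suppose $(1-4\delta)/8\le x\le1/4$. The position in child $0$ is $q=x/s$. Every $q\in[1/2,1-4\delta]$ arises from some $s\in[1/8,1/2]$, with density $\frac85x/q^2\ge\frac15(1-4\delta)\ge\frac16$.

3. Suppose $x>1/4$. The position in child $1$ is $q=8(x'-s)$, where $x'=(p+\delta/2)/(1+\delta)\in[1/4,1/2]$. Every $q\in[0,1]$ arises from some $s\in[1/8,1/2]$, with density $1/5$.

In cases 2 and 3, $\nu$ dominates $1/6$ times Lebesgue measure on $[1/2,1-4\Delta]$. The remaining part of $\nu$ has mass at most $11/12+3\Delta$. So in all cases
$$
g_n^*\le\max\Big\{g_{n+1}^*,\ \ \tfrac1{12}G_{n+1}+\big(\tfrac{11}{12}+3\Delta\big)g_{n+1}^*\Big\}.
$$
We have $g_b^*=G_b=1$ and $G_{n+1}\le G_n$. Since $\Delta\le1/72$, we also have
$$
\tfrac1{12}+\big(\tfrac{11}{12}+3\Delta\big)(1+72\Delta)=1+69\Delta+216\Delta^2\le1+72\Delta .
$$
Backward induction gives $g_n^*\le(1+72\Delta)G_n$. Finally, $G_n\le G_{n_i}\le\alpha_{i+1}/\alpha_i$, because $t\le c_k$. ∎

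We also need a form of Bernstein's inequality.

**Lemma 8.** *There is an absolute constant $\kappa>0$ with the following property. Let $\rho\ge1$, and let $Y$ be a sum of at most $N$ independent nonnegative variables $X$, each with $\mathbb EX\le\rho$ and $\mathbb Ee^{\lambda_0X}\le2$. Then for every $y>0$,*
$$
\mathbb P\big(Y>\rho(\sqrt N+y)^2\big)\le e^{-\kappa y^2}.
$$

*Proof.* For $0\le\lambda\le\lambda_0/2$, Taylor's formula gives $\mathbb Ee^{\lambda X}\le\exp(\lambda\rho+C_0\lambda^2)$ with $C_0$ absolute. Take $\lambda=\theta y/(\sqrt N+y)$, where $\theta=\min(\lambda_0/2,\,1/(2C_0))$. By Markov's inequality, the probability is at most
$$
\exp\big(-\lambda y(2\sqrt N+y)+C_0\lambda^2N\big)\le\exp(-\theta y^2+C_0\theta^2y^2)\le e^{-\theta y^2/2}. \qquad∎
$$

## 4. Choosing the parameters

Let $A\ge1$ be a large absolute constant, to be fixed below. The constants $C$ in this section do not depend on $A$. For each $k\ge0$ and $i\ge7$, put $H_i=2^i+\log(k+2)$, and define increasing thresholds by
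$$
K_7=3^{138},\qquad K_{i+1}=\rho_i\big(\sqrt{K_i}+(A+3)\sqrt{H_i}\big)^2 .
$$
The recursion can be written as
$$
\sqrt{K_{i+1}/\alpha_{i+1}}=(1+72\cdot2^{-i})^{1/2}\Big(\sqrt{K_i/\alpha_i}+(A+3)\sqrt{H_i/\alpha_i}\Big).
$$
The product of the prefactors converges, and $\alpha_j\ge2^j\varepsilon_{n_i}$ for $7\le j\le i$. Hence
$$
\sqrt{K_i/\alpha_i}\le CA\,\varepsilon_{n_i}^{-1/2}\sum_{j=7}^i\Big(1+2^{-j/2}\sqrt{\log(k+2)}\Big)\le CA\,\varepsilon_{n_i}^{-1/2}\log n_i .
$$
Together with (1), this gives
$$
K_i\le CA^2\,\frac{\alpha_i(\log n_i)^2}{\varepsilon_{n_i}}\le CA^2n_i^3. \tag{6}
$$

A *$k$-root* is a vertex $R$ of generation $\max(0,k-10)$. Let $Z_n(R,\ell)$ be the number of vertices $v\succeq R$ of generation $n$ such that $S_v$ meets $\ell$. If $\ell$ has slope at most $c_k$, then $Z_n(R,\ell)$ is nondecreasing for $n\ge n_7$, by Lemma 6. Let $Z_n^\circ(R,\ell)$ count only the segments whose relative interior meets $\ell$.

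**Proposition 9.** *If $A$ is a sufficiently large absolute constant, there is $\omega\in\Omega$ such that*
$$
Z^\circ_{n_i}(R,\ell)\le K_i
$$
*for all $k\ge0$, all $k$-roots $R$, all $i\ge7$ and all lines $\ell$ of slope at most $c_k$.*

We use the following form of the Erdős–Lovász local lemma. It is [AS, Lemma 5.1.1] with weights equal to twice the probabilities.

> **Local lemma.** Consider finitely many events, each determined by a specified nonempty subset of a family of independent variables. Suppose that, for each event, the probabilities of all events sharing a variable with it (itself included) sum to at most $1/4$. Then with positive probability none of the events occurs.

*Proof of Proposition 9.*

**Step 1: test lines.** Fix $k,R,i$. A *label* is a vertex $v\succeq R$ of generation $n_{i+1}$, together with a choice of the left or right endpoint of $S_v$. A *test* $\tau$ is an ordered pair of labels. The number of tests is at most
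$$
\big(2\cdot3^{2^{i+1}+10}\big)^2\le e^{5H_i}.
$$

If the two labels are equal, let $\ell_\tau$ be the line of slope $c_k$ through the labelled endpoint. If they differ, let $\ell_\tau$ be the line through the two endpoints, provided that these have different abscissae and the line has slope at most $c_k$. Otherwise $\ell_\tau$ is undefined. The line $\ell_\tau$ depends on $\omega$.

We claim that, for every $\omega$, the maximum of $Z_{n_{i+1}}(R,\ell)$ over lines of slope at most $c_k$ is attained by a test line. Take the family of segments met by a maximising line. A line $y=tx+y_0$ of slope at most $c_k$ meets all of them exactly when
$$
t\le c_k,\qquad \pi_t(\text{left endpoint})\le y_0\le\pi_t(\text{right endpoint})\quad\text{for each segment}.
$$
These linear inequalities define a nonempty polyhedron in the $(t,y_0)$-plane that contains no line. It therefore has an extreme point. Two linearly independent constraints are equalities there, so this point corresponds to a test line.

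**Step 2: bad events.** Let $\mathcal B=\mathcal B(k,R,i,\tau)$ be the event that $\ell_\tau$ is defined and
$$
Z_{n_j}(R,\ell_\tau)\le K_j\quad(7\le j\le i),\qquad Z_{n_{i+1}}(R,\ell_\tau)>K_{i+1}.
$$
We claim that
$$
\mathbb P(\mathcal B)\le e^{-\kappa A^2H_i}. \tag{7}
$$

Let $P$ be the set of vertices $v\succeq R$ that are proper ancestors of one of the two labelled vertices. Condition on all $s_v$ with $|v|<n_i$ or $v\in P$. This determines $\ell_\tau$ and $Z_{n_i}(R,\ell_\tau)$. We may assume that $\ell_\tau$ is defined and that $Z_{n_i}(R,\ell_\tau)\le K_i$.

Let $V$ be the set of vertices $v\succeq R$ outside $P$ that either have generation $n_i$, or have generation in $(n_i,n_{i+1}]$ and a parent in $P$. Every descendant of $R$ in generation $n_{i+1}$ descends from exactly one vertex of $V$. The segments $S_v$, $v\in V$, are determined by the conditioning. The subtrees rooted at these vertices are disjoint, and none of their parameters has been conditioned on.

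Since $P$ has at most two vertices in each generation, at most $N=K_i+6\cdot2^i$ of the segments $S_v$, $v\in V$, meet $\ell_\tau$. By Lemma 6, the others contribute nothing. So $Z_{n_{i+1}}(R,\ell_\tau)$ is conditionally a sum of at most $N$ independent variables to which Lemma 7 applies. As $\sqrt N\le\sqrt{K_i}+3\sqrt{H_i}$, Lemma 8 with $y=A\sqrt{H_i}$ gives (7).

**Step 3: splitting the bad events.** The event $\mathcal B$ depends on exponentially many parameters, which is too many for the local lemma. We partition it into events that depend on few parameters.

For $\omega\in\mathcal B$, let $m$ be the first generation $\ge n_7$ with $Z_m(R,\ell_\tau)>K_{i+1}$. By monotonicity, $n_i<m\le n_{i+1}$. Let $W(\omega)$ consist of the vertices $v\succeq R$ that satisfy at least one of the following:

* $|v|<n_7$;
* $v\in P$;
* $n_7\le|v|<m$ and $S_v$ meets $\ell_\tau$.

Partition $\mathcal B$ into the finitely many nonempty events $\mathcal B_W=\{\omega\in\mathcal B:W(\omega)=W\}$.

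*The event $\mathcal B_W$ is determined by $(s_v)_{v\in W}$.* Parameters outside the subtree of $R$ affect the segments of that subtree only through a common translation and dilation. Such a map preserves slopes and incidences, so we may regard $S_R$ as fixed.

Let $\omega\in\mathcal B_W$, and let $\omega'$ agree with $\omega$ on $W$. The two choices give the same test line and the same descendants of $S_R$ in generation $n_7$. By Lemma 6 and induction, the descendants meeting the test line are the same in every generation from $n_7$ to $m$. So for $\omega'$ the bounds at $n_7,\dots,n_i$ hold, the value of $m$ is unchanged, and $Z_{n_{i+1}}\ge Z_m>K_{i+1}$. Thus $\omega'\in\mathcal B_W$.

*The set $W$ is small in each generation:*
$$
\#\{v\in W:|v|=n\}\le CA^2(n+1)^3\qquad\text{for all } n\ge0. \tag{8}
$$
For $n<n_7$ the count is at most $3^{138}$, and for $n\ge n_{i+1}$ it is zero. If $n_j\le n<n_{j+1}$ with $7\le j\le i$, the count is at most $2+K_{j+1}$. For $j<i$ this follows from monotonicity, and for $j=i$ from the definition of $m$. Since $n_{j+1}\le2n$, the bound (8) follows from (6).

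**Step 4: the local lemma.** For a vertex $v$, let $q(v)$ be the sum of $\mathbb P(\mathcal B_W)$ over all $k,R,i,\tau,W$ with $v\in W$. For given $k$, at most one $k$-root is an ancestor of $v$. Moreover, $v\in W$ implies
$$
|v|+1\le k+2^{i+1}\le e^{H_i}.
$$
Note also that $\sum_{k\ge0}\sum_{i\ge7}e^{-2H_i}\le1$. The pieces $\mathcal B_W$ of a given $\mathcal B$ are disjoint. So if $\kappa A^2\ge24$, then (7) gives
$$
q(v)\le\sum_{k,i:\ e^{H_i}\ge|v|+1}e^{(5-\kappa A^2)H_i}\le e^{-\kappa A^2/2}\,(|v|+1)^{-5}.
$$
By (8), the events that share a variable with a given $\mathcal B_W$ have total probability at most
$$
\sum_{v\in W}q(v)\le CA^2e^{-\kappa A^2/2}\sum_{n\ge0}(n+1)^{-2}.
$$
Fix $A$ so large that this is at most $1/4$.

For every integer $D$, the local lemma gives $\omega^D\in\Omega$ that avoids the finitely many bad events with $n_{i+1}\le D$. For this choice,
$$
Z_{n_i}(R,\ell)\le K_i \tag{9}
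$$
whenever $n_i\le D$, $R$ is a $k$-root and $\ell$ has slope at most $c_k$. This follows by induction on $i$. For $i=7$ it holds because $R$ has at most $3^{138}$ descendants in generation $n_7$. A first failure at $i+1$ would, by Step 1, occur for a test line, and this would be a bad event.

**Step 5: compactness.** Let $\omega$ be a limit point of $(\omega^D)$ in the compact product space $\Omega$. The endpoints of each $S_v$ depend continuously on the parameters. A line of slope at most $c_k$ is transversal to the segments of generation $n_i$. So if it meets the relative interior of one of them, it still meets that segment after a small perturbation. Hence (9) gives $Z^\circ_{n_i}(R,\ell)\le K_i$ for $\omega$. ∎

## 5. Proof of Theorem 1 and Corollary 2

Take $\omega$ from Proposition 9. By Lemma 4 it suffices to bound $\mu(T)$, where $T$ has width $w\ge2^{-n}$ and $n\ge2$. If $T$ is vertical, then $\mu(T)\le w$. Otherwise let $t$ be the slope of its axis. Then $\pi_t(T)$ is an interval of length $w\sqrt{1+t^2}$.

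Suppose that $m\ge3n$, that $c_m\ne t$, and that every line of slope $t$ meets the relative interiors of at most $Z$ segments of generation $m$. Then the image of Lebesgue measure under $x\mapsto F_m(x)-tx$ has density at most $Z/|c_m-t|$. By (3), $|F-F_m|\le4w$. Therefore
$$
\mu(T)\le9w\,\frac{(1+|t|)\,Z}{|c_m-t|}. \tag{10}
$$

*Case 1: $t>c_{3n+1}$.* Take $m=3n$. By Lemma 5 we may take $Z=1$. Also
$$
\frac{1+t}{t-c_m}=1+\frac{1+c_m}{t-c_m}\le\frac3{\varepsilon_m}.
$$
So (10) and (1) give $\mu(T)\le Cw/\gamma_n$.

*Case 2: $t\le c_{3n+1}$.* Let $k\ge0$ be least with $t\le c_k$. Let $i\ge7$ be least with $k+2^i\ge3n$, and take $m=n_i=k+2^i$. Then
$$
3n\le m\le\max(3n+129,\,6n)\le100n .
$$

All segments of generation $m$ that meet a given line of slope $t$ descend from one $k$-root. This is trivial if $k=0$. If $k\ge1$, it follows from Lemma 5, because $t>c_{k-1}$. By Proposition 9 we may therefore take $Z=K_i$.

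Next, we have
$$
\frac{(1+|t|)\,\alpha_i}{c_m-t}\le2 .
$$
Indeed, if $t\ge0$, then $t\le1$ and $\alpha_i=c_m-c_k\le c_m-t$. If $t<0$, then $k=0$ and $(1+|t|)\alpha_i=(1+|t|)c_m\le c_m+|t|$.

Now (10), (6) and (1) give
$$
\mu(T)\le Cw\,\frac{(\log m)^2}{\varepsilon_m}\le Cw\,\frac{(\log n)^2}{\gamma_n}.
$$
This proves Theorem 1. ∎

For Corollary 2(a), take
$$
\gamma_n=\frac{c}{(n+16)\log(n+16)\,(\log\log(n+16))^2}
$$
with $c>0$ small, and apply Theorem 1 with $n=\lceil\log_2(1/w)\rceil$. The exponent 1 cannot be lowered, by the lower bound proved in Section 6.

For Corollary 2(b), let $n=\lceil\log_2N\rceil$. Take $\gamma_m=1/(2n+2)$ for $m\le n$, and $\gamma_m=2^{n-m}\gamma_n$ for $m>n$. ∎

## 6. All dimensions

In this section constants may depend on $d$.

### Proof of Theorem 3

Let $E_n$ be the union of the $2^{(d-1)n}$ retained cubes of side $2^{-n}$, and let $\mathcal F_n$ be the $\sigma$-algebra generated by the first $n$ steps. Let $\mu$ be the natural measure on $E$, which distributes mass $2^{-(d-1)n}$ to each of these cubes. Then $\mu(B(x,r))\asymp r^{d-1}$ for $x\in E$ and $r\le1$. So $E$ is regular and $\mu\asymp\mathcal H^{d-1}|_E$. Put $\mu_n=2^n\mathcal L^d|_{E_n}$, where $\mathcal L^d$ is Lebesgue measure.

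*Upper bound.* Fix a tube $T$ of width $w$. There is $C_1=C_1(d)$ such that $2^{n+1}\mathcal L^d(T\cap Q)\le C_1w^{d-1}$ for every cube $Q$ of side $2^{-n}$. Put
$$
Y_n=\frac{\mu_n(T)}{C_1w^{d-1}} .
$$
Then $Y_0\le1$. Given $\mathcal F_n$, the variable $Y_{n+1}$ has mean $Y_n$ and is a sum of independent variables with values in $[0,1]$.

Since $e^{\lambda x}\le1+(\lambda+\lambda^2)x$ for $\lambda,x\in[0,1]$, we get
$$
\mathbb E\big(e^{\lambda Y_{n+1}}\mid\mathcal F_n\big)\le e^{(\lambda+\lambda^2)Y_n}.
$$
For $\lambda=1/(n+2)$ we have $\lambda+\lambda^2\le1/(n+1)$. So $\exp(Y_n/(n+1))$ is a supermartingale, and Markov's inequality gives
$$
\mathbb P\big(Y_n>2d(n+1)^2\big)\le e^{1-2d(n+1)}. \tag{11}
$$

For each $n$ there is a deterministic family of $O(2^{2dn})$ tubes $T'$ of width $C2^{-n}$ with the following property. For any tube $T$ of width at most $2^{-n}$, all dyadic subcubes of $[0,1]^d$ of side $2^{-n}$ that meet $T$ lie in a single $T'$. One can take the axes through pairs of points of $2^{-n}\mathbb Z^d$ in a large fixed ball.

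For such $T$ and $T'$ we have $\mu(T)\le\mu_n(T')$. By (11) and the Borel–Cantelli lemma, almost surely, for all large $n$ and all tubes $T$ of width at most $2^{-n}$,
$$
\mu(T)\le Cn^22^{-(d-1)n}.
$$
Thus $M_E(w)=O(L^2)$.

*Lower bound in the uniform model.* A *column* of level $n$ is a set $Q\times[0,1]$, where $Q\subset[0,1]^{d-1}$ is a dyadic cube of side $2^{-n}$. Let $z_n\ge1$ be the largest number of retained cubes of side $2^{-n}$ in one such column.

A maximising column splits into $2^{d-1}$ subcolumns, which together contain $2^{d-1}z_n$ retained cubes of the next level. Hence $z_{n+1}\ge z_n$.

Given $\mathcal F_n$, the count in a fixed one of these subcolumns is a sum of $z_n$ independent copies of a variable $\xi\in\{0,1,2\}$ with $\mathbb E\xi=1$ and $\mathbb P(\xi=2)>0$. We have
$$
p_0:=\inf_{z\ge1}\mathbb P\big(\xi_1+\dots+\xi_z\ge z+\sqrt z\big)>0,
$$
because each term is positive and the central limit theorem gives a positive limit.

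So, with conditional probability at least $p_0$, we have $z_{n+1}\ge z_n+\sqrt{z_n}$, and then $\sqrt{z_{n+1}}\ge\sqrt{z_n}+1/3$. Applying the strong law for bounded martingale differences to the indicators of these events gives $\liminf\sqrt{z_n}/n\ge p_0/3$ almost surely.

A maximising column has $\mu$-measure at least $z_n2^{-(d-1)n}$ and lies in a tube of width $d2^{-n}$. Hence $M_E(w)\gtrsim L^2$ for all small $w$. ∎

### The known lower bound

Let $E\subset\mathbb R^d$ be any regular set, let $\sigma=\mathcal H^{d-1}|_E$, and fix $x\in E$. Let $T$ be the tube of width $w$ whose axis passes through $x$ in a uniformly random direction. A point $y$ lies in $T$ with probability $\gtrsim\big(w/\max(w,|x-y|)\big)^{d-1}$. Averaging over the direction gives
$$
M_E(w)\gtrsim\int\frac{d\sigma(y)}{\max(w,|x-y|)^{d-1}}=(d-1)\int_w^\infty\frac{\sigma(B(x,r))}{r^d}\,dr\gtrsim\log\frac{\operatorname{diam}E}{w}.
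$$

## References

[AS] N. Alon and J. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.

[BG] K. Bhowmick and K. K. Gottwald, *On the Motzkin–Schmidt strip problem*, arXiv:2612.09811.

[Ca] A. Carbery, *Large sets with limited tube occupancy*, J. London Math. Soc. 79 (2009), 529–543.

[CSV] A. Carbery, F. Soria and A. Vargas, *Localisation and weighted inequalities for spherical Fourier means*, J. Anal. Math. 103 (2007), 133–156.

[Ch] C. Chen, *Distribution of random Cantor sets on tubes*, Ark. Mat. 54 (2016), 39–54; arXiv:1410.1183.

[DZ] C. Demeter and R. Zhang, *On the $N$-set occupancy problem*, arXiv:2403.10678.

[F] K. J. Falconer, *Sets with prescribed projections and Nikodym sets*, Proc. London Math. Soc. 53 (1986), 48–64.

[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[O] T. Orponen, *On the tube-occupancy of sets in $\mathbb R^d$*, arXiv:1311.7340.

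[PR] Y. Peres and M. Rams, *Projections of the natural measure for percolation fractals*, Israel J. Math. 214 (2016), 539–552.

[SS1] P. Shmerkin and V. Suomala, *Sets which are not tube null and intersection properties of random measures*, J. London Math. Soc. 91 (2015), 405–422; arXiv:1204.5883.

[SS2] P. Shmerkin and V. Suomala, *The largest slice of fractal percolation*, arXiv:2501.15039.
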